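# A short proof that Muskat interfaces and SQG fronts do not splash

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gancedo and Strain proved that two Muskat interfaces, or two branches of an SQG sharp front, cannot touch while they remain smooth. We derive both theorems from one identity for the distances from a point to the ends of a segment. The Muskat estimate becomes a single pointwise inequality followed by one rational integral. The SQG estimate needs no local coordinates, and it gives the sharper exponential bound of Kiselev and Luo. The proofs use only calculus, and all constants are explicit.

## 1. Statements and previous work

### The Muskat problem

Three fluids with densities $\zeta^1,\zeta^2,\zeta^3$ are separated by graphs $f>g$. Put $c_f=(\zeta^2-\zeta^1)/2\pi$ and $c_g=(\zeta^3-\zeta^2)/2\pi$. The contour equations [CG, GS] are

$$
u_t(\alpha)=\sum_{h\in\{f,g\}}c_h\int_{\mathbb R}\frac{\beta\,\big(u'(\alpha)-h'(\alpha-\beta)\big)}{\beta^2+\big(u(\alpha)-h(\alpha-\beta)\big)^2}\,d\beta,
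\qquad u\in\{f,g\},
\tag{1}
$$

with principal values at infinity. We write $\|\cdot\|$ for the $L^\infty(\mathbb R)$ norm.

**Theorem A.** *Let $f,g$ be a smooth solution of (1) on $\mathbb R\times[0,T)$, with $f,g,f'',g''$ bounded at each time. Suppose that $S(t)=\min_\alpha(f-g)(\alpha,t)$ is positive and continuous, and that $S(0)<1$. Then*

$$
S(t)\ge\exp\Big(\ln S(0)\,\exp\int_0^tC(s)\,ds\Big),
\tag{2}
$$

*where*

$$
C=\frac{12}{1-S(0)}\big(|c_f|\,\|f''\|+|c_g|\,\|g''\|\big)\big(1+\|f\|+\|g\|\big).
$$

This is [GS, Theorem 1.1], with the same dependence on the norms. The hypothesis there is $S\ll\min\{f_\infty-g_\infty,1\}$, where $f_\infty,g_\infty$ are the heights at infinity. It ensures that the minimum is attained, and it allows $12/(1-S(0))$ to be replaced by $24$.

Continuity of $S$ is implicit in [GS], where $S$ is treated as Lipschitz. It holds whenever $f,g$ are continuous in time with values in $L^\infty$. We need no ordering of the densities.

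### SQG sharp fronts

Let $x(\alpha,t)$ be a smooth regular parametrization of a simple closed curve $\Gamma(t)$ of length $L(t)$. The sharp front equation is

$$
x_t(\alpha)=c\int_{\mathbb T}k\big(x(\alpha)-x(\beta)\big)\big(x'(\alpha)-x'(\beta)\big)\,d\beta,
\qquad k(z)=\frac1{|z|}.
\tag{3}
$$

We use only its normal component, so any tangential velocity may be added.

By two *branches* we mean disjoint closed arcs $\Gamma_1(t),\Gamma_2(t)\subset\Gamma(t)$ whose endpoints move continuously. Let $S(t)=\operatorname{dist}(\Gamma_1,\Gamma_2)$, and let $\kappa(t)$ be the maximum absolute curvature on $\Gamma_1\cup\Gamma_2$.

**Theorem B.** *Let $x$ solve (3) on $[0,T)$. Suppose that there are continuous functions $A(t)\ge1$ and $\varepsilon(t)>0$ such that at each time:*

1. *on each branch separately, every arc is at most $A$ times as long as its chord;*
2. *some closest pair $P\in\Gamma_1$, $Q\in\Gamma_2$ lies at distance at least $\varepsilon$ from $\Gamma\setminus(\Gamma_1\cup\Gamma_2)$.*

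*Then*

$$
S(t)\ge S(0)\exp\Big(-|c|\int_0^t\big(416A^3\kappa+L\varepsilon^{-2}\big)\,ds\Big).
$$

Since $e^{-I}\ge\exp(1-e^I)$, this implies the double exponential bound of [GS, Theorem 1.2]. The two hypotheses make precise the scenario of [GS, §3]: the branches are graphs, and the rest of the curve stays away from the place where they approach. The statement in [GS] concerns the distance between the branches, while its proof follows their vertical gap. We treat the vertical gap too, in §5.

### Previous work

For the Muskat problem, Córdoba and Gancedo [CG] excluded squirt singularities; see also Bierler and Matioc [BM]. Gancedo and Strain [GS] excluded contact at a point. Theirs is the only proof of Theorem A that I know, and it is the one cited in recent work such as [CZ]. It differentiates $S$ using Rademacher's theorem and an argument from [CE]. It then makes separate estimates on the regions $|\beta|<S$, $S<|\beta|<1$ and $|\beta|>1$, decomposing the integrand further on the last two. For SQG, [GS] adapts these estimates in local charts.

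Kiselev and Luo [KL] improved the SQG bound to a single exponential, with rate linear in the $C^{1,1}$ norm. They use the two-dimensional Biot–Savart integral, graph coordinates on a box whose size depends on the curvature, an odd reflection, and a further splitting at scale $S$.

Independently, Jeon and Zlatoš [JZ] obtained for two SQG branches a double exponential bound in $C^{1,1}$ and an exponential bound in $C^{2,\gamma}$. Both papers also treat generalized SQG. For a range of kernels less singular than that of SQG, [JZ] also excludes contact of three or more branches. We do not address that question.

### What is new

The contribution is the proof. The rates are those of [GS] and [KL].

We keep the idea of [GS] that the tangents at a closest pair $P,Q$ are parallel. For SQG we use the Euclidean distance, as in [KL, JZ]. The new step is to order the two distances from the point of integration to $P$ and $Q$ as $r\le R$. The numerator of the kernel cancels the singularity in $r$, and $R$ is never smaller than $S/2$. This has two consequences.

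- For Muskat, one majorant works for all $\beta$ and both interfaces. Neither the domain nor the integrand has to be decomposed.
- For SQG, the exponential bound follows directly from the contour equation. Charts, area integrals, the reflection and the splitting at scale $S$ are all unnecessary.

A standard first-crossing argument also removes the need to differentiate $S$. No result of the cited papers is used in the proofs.

## 2. Two elementary facts

**The identity.** Let $P\ne Q$, and put $S=|P-Q|$ and $n=(P-Q)/S$. For a point $Z$, let $r$ be the smaller and $R$ the larger of $|Z-P|$ and $|Z-Q|$. Let

$$
y=n\cdot\Big(Z-\frac{P+Q}2\Big)
$$

be the height of $Z$ above the perpendicular bisector of $PQ$. Then $|Z-Q|^2-|Z-P|^2=2Sy$. Together with the triangle inequality, this gives

$$
1-\frac{r^2}{R^2}=\frac{2S|y|}{R^2},\qquad |y|\le R,\qquad S\le2R.
\tag{4}
$$

**Comparison.** The following is a form of Osgood's classical lemma.

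**Lemma.** *On $[0,T)$, let $S>0$ be continuous and let $C\ge0$ be finite and lower semicontinuous. Let $\omega>0$ be continuous on $(0,S(0)]$. Suppose that, whenever $S(t)<S(0)$, there is a differentiable function $d\ge S$ near $t$ with*

$$
d(t)=S(t),\qquad d'(t)\ge-C(t)\,\omega(S(t)).
$$

*Then $\Phi(S(t))\le\int_0^tC$ for all $t$, where $\Phi(v)=\int_{\min(v,S(0))}^{S(0)}du/\omega(u)$.*

*Proof.* Otherwise, for some $\eta>0$, there is a first time $t>0$ at which $\Phi(S(t))$ reaches $\psi(t)=\eta+\int_0^t(C+\eta)$. At that time $S(t)<S(0)$. Since $\Phi$ is nonincreasing, $\Phi(d)\le\Phi(S)<\psi$ just before $t$, with equality at $t$. Hence

$$
C(t)\ge(\Phi\circ d)'(t)\ge\liminf_{s\uparrow t}\frac{\psi(t)-\psi(s)}{t-s}\ge C(t)+\eta,
$$

a contradiction. ∎

## 3. Proof of Theorem A

Fix a time at which $S<S(0)$, and a point $\alpha$ at which $f-g$ is minimal. Put

$$
P=(\alpha,f(\alpha)),\qquad Q=(\alpha,g(\alpha)),\qquad H=\|f\|+\|g\|.
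$$

For $h\in\{f,g\}$, put $Z=(\alpha-\beta,h(\alpha-\beta))$. Since $f'(\alpha)=g'(\alpha)$, subtracting the two equations (1) gives

$$
(f-g)_t(\alpha)=\sum_hc_h\int_{\mathbb R}\beta\big(h'(\alpha)-h'(\alpha-\beta)\big)\Big(\frac1{|Z-P|^2}-\frac1{|Z-Q|^2}\Big)d\beta.
$$

We have $|\beta|\le r\le R$ and $|y|\le H$. By (4), therefore, $(1+|\beta|)|y|\le(1+H)R$ and $S+|\beta|\le3R$. So the absolute value of the integrand is at most $\|h''\|$ times

$$
\beta^2\Big(\frac1{r^2}-\frac1{R^2}\Big)\le1-\frac{r^2}{R^2}=\frac{2S|y|}{R^2}\le\frac{6(1+H)S}{(1+|\beta|)(S+|\beta|)}.
\tag{5}
$$

The integral of the right side over $\mathbb R$ equals $12(1+H)S\ln(1/S)/(1-S)$. Thus

$$
|(f-g)_t(\alpha)|\le C\,S\ln(1/S).
$$

The norms in $C$ are suprema of continuous functions of time, so $C$ is lower semicontinuous. Apply the Lemma with $d=(f-g)(\alpha,\cdot)$ and $\omega(u)=u\ln(1/u)$. Whenever $S(t)<S(0)$, it gives

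$$
\ln\ln\frac1{S(t)}-\ln\ln\frac1{S(0)}\le\int_0^tC,
$$

which is (2). At all other times (2) is trivial. ∎

## 4. Proof of Theorem B

Fix a time, and let $P=x(\alpha_1)$, $Q=x(\alpha_2)$ be the pair in hypothesis 2. By that hypothesis, neither point is an endpoint of its branch. Hence $n$ is normal to $\Gamma$ at both points, and $d=|x(\alpha_1,\cdot)-x(\alpha_2,\cdot)|$ satisfies $d\ge S$ at nearby times.

Let $\tau$ be the unit tangent and $d\ell$ the arclength element. Taking the $n$-component of (3) at $P$ and at $Q$ gives

$$
|d'|=\big|n\cdot\big(x_t(\alpha_1)-x_t(\alpha_2)\big)\big|\le|c|\int_\Gamma|n\cdot\tau|\Big(\frac1r-\frac1R\Big)d\ell.
\tag{6}
$$

Since $R-r\le S$, the part of $\Gamma$ outside the branches contributes at most $LS/\varepsilon^2$ to the integral.

The branches consist of four arcs issuing from $P$ or $Q$. On each, let $\sigma$ be arclength from that point, and put $B=2A$. For $Z\in\Gamma_1$, minimality gives $S\le|Z-Q|$, and so $|Z-P|\le2r$. The same argument applies on $\Gamma_2$. Hypothesis 1 and (4) now give

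$$
\sigma\le Br,\qquad S+\sigma/B\le3R.
\tag{7}
$$

At $\sigma=0$ we have $n\cdot\tau=0$ and $|y|=S/2$. Also $|dy/d\sigma|=|n\cdot\tau|$. With $\mu=\min(\kappa\sigma,1)$, it follows that

$$
|n\cdot\tau|\le\mu,\qquad 2|y|\le S+2\sigma\mu.
$$

Using $1-r/R\le1-r^2/R^2$, then (4) and (7), we obtain

$$
|n\cdot\tau|\Big(\frac1r-\frac1R\Big)
\le S\,\frac{\mu(S+2\sigma\mu)}{rR^2}
\le S\Big(\frac{9B\kappa S}{(S+\sigma/B)^2}+2B^3\min(\kappa^2,\sigma^{-2})\Big).
$$

The integral of the right side over $0<\sigma<\infty$ is $(9B^2+4B^3)\kappa S\le104A^3\kappa S$. Summing over the four arcs gives

$$
|d'|\le|c|\big(416A^3\kappa+L\varepsilon^{-2}\big)S.
$$

The Lemma with $\omega(u)=u$ finishes the proof. ∎

## 5. Variants

Theorems A and B are now proved. We add two other formulations considered in [GS], and an extension to higher dimensions. Assume $S(0)<1$ throughout.

**Closed Muskat contours.** These satisfy (3) with $k(z)=z_1/|z|^2$. Identifying $\mathbb R^2$ with $\mathbb C$, the SQG and Muskat kernels are the modulus and the real part of $1/z$. So both satisfy

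$$
|k(P-Z)-k(Q-Z)|\le\Big|\frac1{P-Z}-\frac1{Q-Z}\Big|=\frac S{rR}.
$$

Suppose that $P=x(\alpha_1)\in\Gamma_1$ and $Q=x(\alpha_2)\in\Gamma_2$ have a common unit normal $\nu$, satisfy (7), and lie at distance at least $\varepsilon$ from the rest of the curve. On each of the four arcs, $|\nu\cdot\tau|\le\kappa\sigma\le B\kappa r$. The integrand corresponding to (6) is therefore at most $3B\kappa S/(S+\sigma/B)$. Integrating gives, for either kernel,

$$
\big|\nu\cdot\big(x_t(\alpha_1)-x_t(\alpha_2)\big)\big|\le|c|\,S\Big(12B^2\kappa\ln\Big(1+\frac LS\Big)+\frac L{\varepsilon^2}\Big).
\tag{8}
$$

When $S<S(0)$, we have $\ln(1+L/S)\le L+\ln(1/S)$. The right side of (8) is then at most $C_1S\ln(1/S)$, where

$$
C_1=|c|\Big(12B^2\kappa+\frac{12B^2\kappa L+L\varepsilon^{-2}}{\ln(1/S(0))}\Big).
$$

By the Lemma, two branches of a closed Muskat contour that satisfy hypotheses 1 and 2 obey (2) with $C=C_1$.

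**The vertical gap.** As in [GS, §3], let the branches be graphs $f>g$ over a fixed compact interval, and now let $S=\min(f-g)$. Suppose that the minimum is attained at a vertical pair $P,Q$ at distance at least $\varepsilon$ from the rest of the curve. Let $A$ be the larger of the maxima of $\sqrt{1+f'^2}$ and $\sqrt{1+g'^2}$.

Then $r\ge|Z_1-P_1|\ge\sigma/A$, so (7) holds. The graphs have a common slope $p$ and a common upward normal $\nu$ at $P$ and $Q$. At the minimum,

$$
(f-g)_t=\sqrt{1+p^2}\;\nu\cdot\big(x_t(\alpha_1)-x_t(\alpha_2)\big).
$$

So (8) and the Lemma give (2) with $C=AC_1$, for either kernel.

**Higher dimensions.** For Muskat graphs over $\mathbb R^m$, the integrand in (1) becomes

$$
\frac{\beta\cdot\big(\nabla u(\alpha)-\nabla h(\alpha-\beta)\big)}{\big(|\beta|^2+(u(\alpha)-h(\alpha-\beta))^2\big)^{(m+1)/2}}.
$$

The case $m=2$ is the system of [CG]. By $|\beta|\le r$ and Bernoulli's inequality,

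$$
|\beta|^2\big(r^{-m-1}-R^{-m-1}\big)\le\frac{m+1}2\,|\beta|^{1-m}\Big(1-\frac{r^2}{R^2}\Big).
$$

Now use (5) and integrate in polar coordinates, which cancels $|\beta|^{1-m}$. Theorem A follows, with the operator norms of the Hessians in place of $|f''|,|g''|$ and with $3(m+1)|\mathbb S^{m-1}|$ in place of $12$.
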